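\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb R}
\def\vep{\varepsilon}
\def\cP{\mathcal P}
\def\cB{\mathcal B}
\def\cU{\mathcal U}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\dd{\mathbf d_2}
\def\intr{\int_{\R^d}}
\DeclareMathOperator{\dive}{div}

\title{The mean field planning problem from a Dirac mass:\\ uniqueness and sharp asymptotics in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

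\begin{abstract}
We consider the first-order mean field planning problem in $\R^d$ with coupling $m^\theta$, starting from a Dirac mass. For all $d\ge1$, all $\theta>0$ and every target with finite second moment, we construct a solution and show that every solution approaches the self-similar profile at the optimal rate. Uniqueness requires no asymptotic condition at the initial time. It holds for every target if $d=1$ or $d\theta\le 2$, and otherwise for a class of targets that contains the $L^{1+\theta}$ densities and the purely atomic measures.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the system
\be\label{eq.planning}
\begin{cases}
-u_t+\frac12|Du|^2=m^\theta & \text{in }(0,T)\times\R^d,\\
m_t-\dive(mDu)=0 & \text{in }(0,T)\times\R^d,\\
m(0)=m_0,\quad m(T)=m_T,
\end{cases}
\ee
mainly in the case $m_0=\delta_0$. Here $d\ge1$, $\theta>0$, and the data belong to the space $\cP_2$ of probability measures on $\R^d$ with finite second moment, endowed with the Wasserstein distance $\dd$.

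In the language of mean field games \cite{LL}, \eqref{eq.planning} asks for an equilibrium which brings a crowd-averse population from one prescribed distribution to another. Formally, it is the Euler--Lagrange system of the action
\be\label{action}
\int_0^T\!\!\intr\Big(\frac12|v|^2m+F(m)\Big),\qquad m_t+\dive(mv)=0,\qquad F(s)=\frac{s^{1+\theta}}{1+\theta}.
\ee
For data in $L^{1+\theta}$, weak solutions have been obtained from this structure by convex duality \cite{GMST,OPS}. In dimension one, the regularity, the free boundary and the long time behavior of compactly supported solutions are analyzed in \cite{CMP1,Mu1,Mu2}.

The system has a self-similar solution issued from $\delta_0$, exhibited for $d=1$ in \cite{CMP1}. Its velocity is $\alpha x/t$ and its density is
\be\label{selfsim}
M(t,x)=t^{-d\alpha}\phi(t^{-\alpha}x),\qquad
\phi(y)=\Big(\frac{\alpha(1-\alpha)}2\big(R_\alpha^2-|y|^2\big)\Big)_+^{1/\theta},\qquad
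\alpha=\frac2{2+d\theta},
\ee
with $R_\alpha$ fixed by $\int\phi=1$. The action of $M$ is infinite when $d\theta\ge2$. In that range one cannot minimize \eqref{action}, and the boundary terms in the Lasry--Lions uniqueness argument are not under control.

The closest earlier work is that of Cardaliaguet, Munoz and Porretta \cite{CMP2}, which also discusses a result of Lions and Souganidis for $d=\theta=1$ and $m_0=m_T=\delta_0$. In \cite{CMP2}, $d=1$, $m_0=\delta_0$, and $m_T^\theta$ is a $C^{1,\sigma}$ function on an interval, comparable to the distance to the endpoints. A $C^1$ solution is constructed whose rescaled density converges to $\phi$ as $t\to0$, with rate $t^{1-2\alpha}$ in $\dd$ if $\theta>2$. Uniqueness is proved among solutions with a prescribed behavior at $t=0$. For $\theta=2$ the convergence to $\phi$ is assumed. For $\theta>2$ one assumes a quantitative form of it, together with bounds on the support, on the oscillation of $u$ and on a negative power of $m$.

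We remove these conditions, find the optimal rate, and treat all dimensions and rough targets. Fix a standard mollifier $\varrho_r$, supported in $B_r$. We call $\nu\in\cP_2$ \emph{admissible} if at least one of the following holds:
\begin{itemize}
\item[(a)] $d=1$ or $d\theta\le2$ (there is then no condition on $\nu$);
\item[(b)] $\nu$ is purely atomic;
\item[(c)] $r^2\intr(\nu*\varrho_r)^{1+\theta}\to0$ as $r\to0$.
\end{itemize}
Condition (c) holds if $\nu\in L^{1+\theta}$, and also if $\nu(B_r(x))\le Cr^s$ for all $x$ and $r$, with $s>d-2/\theta$. Solutions are understood in the weak sense of Definition \ref{def.sol}, which only asks that $m(t)$ converge narrowly to the data at the two ends. Uniqueness means that $m$ is unique and that $Du$ is unique a.e.\ in $\{m>0\}$.

\begin{thm}\label{thm.main}
Let $d\ge1$, $\theta>0$, $m_0=\delta_0$ and $m_T\in\cP_2$.
\begin{itemize}
\item[(i)] Problem \eqref{eq.planning} has a solution.
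\item[(ii)] For every solution and every $t\in(0,T/2]$, the density $\mu^t(y)=t^{d\alpha}m(t,t^\alpha y)$ satisfies
\[
\|\mu^t-\phi\|_{L^1}+\dd(\mu^t,\phi)\le C(d,\theta)\Big(1+\frac{\dd(m_T,\delta_0)}{T^\alpha}\Big)\Big(\frac tT\Big)^{1-\alpha}.
\]
The exponent $1-\alpha$ is optimal for all $d$ and $\theta$.
\item[(iii)] If $m_T$ is admissible, the solution is unique. If $m_T$ is any absolutely continuous element of $\cP_2$, exactly one solution satisfies $m(t)\to m_T$ in $L^1$ as $t\to T$.
\end{itemize}
Moreover, (i) holds for every $m_0\in\cP_2$, and (iii) holds for every admissible $m_0$.
\end{thm}

The three parts are proved as Theorems \ref{thm.exists}, \ref{thm.rate} (with Remark \ref{rem.sharp}) and \ref{thm.unique}. Our class of solutions contains the three uniqueness classes of \cite{CMP2}. Under the assumptions of that paper, our solution is therefore the $C^1$ solution constructed there. We claim no such regularity in general. One case is left open: if $d\ge2$, $d\theta>2$ and $m_T$ is not admissible, we do not prove uniqueness in the full class. The difficulty then lies only at $t=T$; see Remark \ref{rem.open}.

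We work with curves that minimize the action on compact subintervals of $(0,T)$, and the proof has two main ingredients. The first is a monotonicity formula. In self-similar variables, with $\tau=\ln t$, let $k$ be the kinetic energy, and let $E$ be the relative free energy familiar from the porous medium equation \cite{Otto}. The Lyapunov functional of \cite{Mu1,CMP2} is $k-E$. We show that
\be\label{introQ}
Q=(1-\alpha)k+E'+\alpha E\qquad\text{satisfies}\qquad Q'\ge2(1-\alpha)Q,
\ee
which gives (ii) for all $\theta$ at once. The formula rests on displacement convexity, brought to mean field games in \cite{GS,LaSa}. To justify it without regularity, we perturb the minimizer by a gradient flow. This is the flow interchange technique of \cite{MMS,LaSa}, in the continuous form of \cite{BM,MTV}.

The second ingredient is a Lasry--Lions argument in which $u_1-u_2$ is replaced by a bounded function of $u_1-u_2$, in the spirit of the theory of elliptic equations with $L^1$ data \cite{B6}. The boundary terms are then controlled by $\|m_1(t)-m_2(t)\|_{L^1}$, however fast the value functions blow up. By (ii), this norm tends to zero as $t\to0$.

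Section \ref{sec.exists} contains the variational characterization of solutions, the a priori estimates and the existence theorem. In Section \ref{sec.local} we prove \eqref{introQ}, and then describe solutions near the atoms of a general initial measure. Section \ref{sec.unique} deals with uniqueness.

\section{Existence of a solution}\label{sec.exists}

In this section $m_0,m_T\in\cP_2$ are arbitrary. We set $\cU(\sigma)=\int F(\sigma)$, with $\cU(\sigma)=+\infty$ if $\sigma$ has no density. The following standard facts will be used.

\smallskip
\emph{Curves} \cite[Thms.~8.2.1 and 8.3.1]{AGS}. A narrowly continuous curve $m$ in $\cP_2$ is absolutely continuous with metric speed $|m'|\in L^2$ if and only if $m_t+\dive(mv)=0$ for some $v$ with $\iint|v|^2m<\infty$. There is a unique such field of least norm, called the \emph{velocity} of $m$, and it satisfies $\int|v|^2m=|m'|^2$ for a.e.\ $t$. If the continuity equation holds with $\iint|v|^pm<\infty$ for some $p>1$, then $m(t)$ is the law of $\gamma(t)$ for a random integral curve $\gamma$ of $v$ (superposition principle).

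\smallskip
\emph{Gradient flows} \cite[Secs.~2.4, 9.3 and 11.2]{AGS}. Let
\be\label{Phi}
\Phi(\sigma)=\intr\Big(f(\sigma)+\frac\lambda2|x|^2\sigma\Big)+\text{const}\ \ge0,\qquad\lambda\ge0,
\ee
where $f\ge0$ is convex and superlinear, $f(0)=0$, and $s\mapsto s^df(s^{-d})$ is convex and nonincreasing (McCann's condition). One may take $f=F$. Then $\Phi$ is lower semicontinuous and $\lambda$-convex along geodesics. Its slope $|\partial\Phi|$ is lower semicontinuous, and, if $\Phi(\sigma)<\infty$,
\be\label{slope}
\Phi(\sigma)\le\Phi(\sigma')+|\partial\Phi|(\sigma)\,\dd(\sigma,\sigma')-\tfrac\lambda2\dd^2(\sigma,\sigma').
\ee
Its gradient flow is a continuous semigroup $S_h$ on $\cP_2$, with Lipschitz constant $e^{-\lambda h}$, and
\be\label{evi}
\tfrac12\dd^2(S_h\sigma,\sigma')-\tfrac12\dd^2(\sigma,\sigma')\le h\big(\Phi(\sigma')-\Phi(S_h\sigma)\big),\qquad
\Phi(\sigma)-\Phi(S_h\sigma)=\int_0^h|\partial\Phi|^2(S_r\sigma)\,dr.
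\ee

\subsection{Solutions and local minimizers}

As in \cite{OPS}, we require $u$ to be a subsolution everywhere, and we express the equality in $\{m>0\}$ in renormalized form.

\begin{defn}\label{def.sol}
Let $m:[0,T]\to\cP_2$ be narrowly continuous, with $m(0)=m_0$ and $m(T)=m_T$. Let $u\in L^1_{\rm loc}((0,T)\times\R^d)$, with $Du\in L^2_{\rm loc}$. The pair $(u,m)$ is a \emph{solution} to \eqref{eq.planning} if $m^{1+\theta}$ and $m|Du|^2$ are integrable on $I\times\R^d$ for each compact $I\subset(0,T)$ and if, in the sense of distributions, $-u_t+\frac12|Du|^2\le m^\theta$ and
\be\label{renorm}
(Z(u)m)_t-\dive(Z(u)mDu)=-Z'(u)\,m\big(m^\theta+\tfrac12|Du|^2\big)
\ee
for every $Z\in C^1(\R)$ with $Z$ and $Z'$ bounded.
\end{defn}

The choice $Z=1$ gives the continuity equation. If $u\in C^1$ solves the Hamilton--Jacobi equation classically, \eqref{renorm} follows by testing the continuity equation with $Z(u)\zeta$, $\zeta\in C_c^\infty$. The uniqueness classes of \cite[Thms.~2.13, 3.6 and 3.12]{CMP2} have the required integrability, so their members are solutions in this sense.

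We write $\cB(m;s,t)=\int_s^t\intr(\frac12|v|^2m+F(m))$, where $v$ is the velocity of $m$. A curve is a \emph{local minimizer} on an open interval $J$ if, for each $[s,t]\subset J$, $\cB(m;s,t)$ is finite and minimal among curves with the same endpoints. We use the same term for curves of constant mass $a\neq1$.

By a \emph{test potential} we mean the sum $w$ of a constant and a function in $C^1_c(\R^{1+d})$. Set
\[
\ell[w]=-w_t+\tfrac12|Dw|^2,\qquad \langle w,\sigma\rangle_t=\intr w(t)\sigma(t),\qquad F^*(r)=\tfrac\theta{1+\theta}\,r_+^{1+1/\theta}.
\]
If $\sigma$ is a curve of finite action with velocity $\omega$, the continuity equation gives
\be\label{gap}
\begin{split}
\cG(w,\sigma;s,t)&:=\cB(\sigma;s,t)+\int_s^t\!\!\intr F^*(\ell[w])-\langle w,\sigma\rangle_s+\langle w,\sigma\rangle_t\\
&=\int_s^t\!\!\intr\Big(\tfrac12\sigma|\omega+Dw|^2+F(\sigma)+F^*(\ell[w])-\sigma\ell[w]\Big)\ \ge0.
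\end{split}
\ee
Applied to the geodesic between two densities $\sigma_0,\sigma_1\in\cP_2$, this yields
\be\label{geod}
\intr w(s)\sigma_0-\intr w(t)\sigma_1\le\frac{\dd^2(\sigma_0,\sigma_1)}{2(t-s)}+(t-s)\max_{i=0,1}\cU(\sigma_i)+\int_s^t\!\!\intr F^*(\ell[w]).
\ee
The next statement is a version of the duality theory of \cite{OPS} which is local in time.

\begin{prop}\label{prop.equiv}
Let $m:[0,T]\to\cP_2$ be narrowly continuous, with endpoints $m_0,m_T$. There exists $u$ such that $(u,m)$ is a solution if and only if $m$ is a local minimizer on $(0,T)$. For any such $u$, the velocity of $m$ is $-Du$. Moreover, one can choose $u$ and test potentials $w^j$ so that, for every $[s,t]\subset(0,T)$,
\be\label{approx}
\cG(w^j,m;s,t)\to0,\qquad w^j\to u\ \text{ a.e.},\qquad \ell[w^j]_+\to m^\theta\ \text{ a.e.\ and in }L^{1+1/\theta}((s,t)\times\R^d).
\ee
\end{prop}

\begin{proof}
\emph{Step 1: solutions are local minimizers.} Let $\sigma$ be a competitor of finite action on $[s,t]$, extended by $m$, and let $\omega$ be its velocity. Let $u_\vep$ and $p_\vep$ be space-time mollifications of $u$ and $m^\theta$, and let $Z(r)=N\arctan(r/N)$. By convexity, and since $0\le Z'\le1$, we have $\ell[Z(u_\vep)]\le p_\vep$. Integrating along the random curve that represents $\sigma$, we find, for $0<s'<s<t<t'<T$,
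\[
\langle Z(u_\vep),m\rangle_{s'}-\langle Z(u_\vep),m\rangle_{t'}\le\int_{s'}^{t'}\!\!\intr\sigma\big(p_\vep+\tfrac12|\omega|^2\big).
\]
We let $\vep\to0$ along a subsequence, use \eqref{renorm}, and let $N\to\infty$. For a.e.\ $s',t'$ we obtain
\[
\int_{s'}^{t'}\!\!\intr m\big(m^\theta+\tfrac12|Du|^2\big)\le\int_{s'}^{t'}\!\!\intr\sigma\big(m^\theta+\tfrac12|\omega|^2\big).
\]
Since $F(\sigma)-F(m)\ge m^\theta(\sigma-m)$, it follows that $\int_{s'}^{t'}\int(\frac12m|Du|^2+F(m))\le\cB(\sigma;s',t')$. The choice $\sigma=m$ shows that $-Du$ is the velocity of $m$, and a general $\sigma$ gives minimality.

\emph{Step 2: there is no duality gap.} Let $m$ be a local minimizer with velocity $v$, and fix $[s,t]\subset(0,T)$. The functional $B(\sigma,q)=\int_s^t\int(|q|^2/(2\sigma)+F(\sigma))$, defined for $\sigma\ge0$, is convex. By H\"older's inequality, its sublevel sets are weakly compact in the reflexive space $L^{1+\theta}\times L^{2(1+\theta)/(2+\theta)}$. By the minimax theorem \cite[Ch.~VI]{ET}, we may exchange $\inf_{\sigma,q}$ and $\sup_{w\in C_c^1}$ in
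\[
B(\sigma,q)+\langle w,m\rangle_s-\langle w,m\rangle_t+\int_s^t\!\!\intr(\sigma w_t+q\cdot Dw).
\]
For fixed $w$, the infimum is $\cB(m;s,t)-\cG(w,m;s,t)$. For fixed $(\sigma,q)$, the supremum is finite only if $\sigma_t+\dive q=0$ with endpoints $m(s),m(t)$. Such a $\sigma$ has unit mass, since for a spatial cutoff $\zeta$ the derivative of $(\int\zeta^2\sigma)^{1/2}$ is bounded by $\|D\zeta\|_\infty(\int|q|^2/\sigma)^{1/2}$. It is thus a competitor, and the inf-sup equals $\cB(m;s,t)$. Hence $\inf_w\cG(w,m;s,t)=0$.

\emph{Step 3: construction of $u$.} Choose test potentials with $\cG(w^j,m;1/j,T-1/j)\le1/j$ and $\langle w^j,m\rangle_{T/2}=0$, and write $\ell^j=\ell[w^j]$. By \eqref{gap}, the nonnegative functions
\[
m|v+Dw^j|^2,\qquad m\ell^j_-,\qquad Y^j:=F(m)+F^*(\ell^j)-m\ell^j_+
\]
tend to $0$ in $L^1$, locally in time. Along a subsequence, $\ell^j_+\to m^\theta$ a.e. The convergence also holds in $L^{1+1/\theta}$, locally in time, because $F^*(\ell^j)\le2Y^j+CF(m)$. By \eqref{gap} again, $\langle w^j,m\rangle_r$ is bounded for each $r\in(0,T)$.

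Fix a ball $K$ and $0<s'<s<t<t'<T$. Let $r\in[s,t]$, and let $\sigma$ be a probability density on $K$ bounded by $2/|K|$. Applying \eqref{geod} from $m(s')$ to $\sigma$ and from $\sigma$ to $m(t')$, we get $|\int w^j(r)\sigma|\le C$. We take $\sigma$ proportional to $1_K$, and then to $1_K+1_{K\cap\{w^j(r)>0\}}$, and deduce that $\int_K|w^j(r)|\le C$.

Testing the inequality $\frac12|Dw^j|^2\le w^j_t+\ell^j_+$ with a cutoff now bounds $Dw^j$ in $L^2_{\rm loc}$ and $w^j_t$ in $L^1_{\rm loc}$. Along a subsequence, $w^j\to u$ in $L^1_{\rm loc}$ and a.e., and $Dw^j\rightharpoonup Du$ in $L^2_{\rm loc}$. The limit is a subsolution, and $Du=-v$ a.e.\ in $\{m>0\}$. Finally, \eqref{renorm} is the limit of
\[
(Z(w^j)m)_t+\dive(Z(w^j)mv)=Z'(w^j)\,m\big(-\ell^j+\tfrac12|Dw^j|^2+v\cdot Dw^j\big).\qedhere
\]
\end{proof}

From now on we also refer to the curve $m$ itself as a solution.

\subsection{Estimates on the energy and the speed}

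We begin with a two-point inequality for the flow of a functional \eqref{Phi} (compare \cite{BM,MTV}). If $\Phi(\sigma)$ and $\Phi(\sigma')$ are finite and $h,h'\ge0$, then
\be\label{twopoint}
\tfrac12\dd^2(S_{h'}\sigma',S_h\sigma)\le\tfrac12e^{-2\lambda\min(h,h')}\dd^2(\sigma',\sigma)-(h'-h)\big(\Phi(S_{h'}\sigma')-\Phi(S_h\sigma)\big).
\ee
Indeed, by symmetry we may assume $h'\ge h$. We then apply \eqref{evi}, over the time $h'-h$, to the pair $(S_h\sigma',S_h\sigma)$, and use the Lipschitz bound on $S_h$.

\begin{lem}\label{lem.var}
Let $\Phi$ be as in \eqref{Phi} and let $\kappa\in\R$. Let $\mu$ be a curve in $\cP_2$, defined on an open interval, such that $\int e^{-\kappa\tau}(\frac12|\mu'|^2+\Phi(\mu))\,d\tau$ is finite and minimal, for fixed endpoints, on every compact subinterval. Then $E=\Phi(\mu)$ is locally Lipschitz, $k=\frac12|\mu'|^2$ has a continuous representative, and, in the sense of distributions,
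\be\label{ode}
(k-E)'=2\kappa k,\qquad E''-\kappa E'\ge2\lambda k+|\partial\Phi|^2(\mu).
\ee
\end{lem}

\begin{proof}
Set $\pi(\tau)=e^{-\kappa\tau}$, and let $\zeta$ be smooth with compact support. If $\psi={\rm id}+\vep\zeta$, the action of $\mu\circ\psi^{-1}$ is $\int\pi(\psi)(k/\psi'+E\psi')$. Its derivative at $\vep=0$ vanishes, so that $(\pi(k-E))'=\kappa\pi(k+E)$. This is the first relation.

Now let $\zeta\ge0$, $h=\vep\zeta$ with $\vep>0$, $\tilde\mu(\tau)=S_{h(\tau)}\mu(\tau)$ and $\tilde E=\Phi(\tilde\mu)$. The curve $\tilde\mu$ is continuous, and $0\le\tilde E\le E$. We write \eqref{twopoint} at the times $\tau$ and $\tau+\delta$, multiply by $\pi(\tau)/\delta^2$, and integrate over a compact interval containing the support of $\zeta$ in its interior. A discrete integration by parts in the last term gives
\[
\limsup_{\delta\to0}\int\pi\,\frac{\dd^2(\tilde\mu(\tau+\delta),\tilde\mu(\tau))}{2\delta^2}\,d\tau\le\int\pi e^{-2\lambda h}k+\int\tilde E\,(\pi h')'.
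\]
If $q$ is a weak $L^2$ limit of the quotients $\dd(\tilde\mu(\cdot+\delta),\tilde\mu)/\delta$, the triangle inequality gives $\dd(\tilde\mu(\tau),\tilde\mu(\tau'))\le\int_\tau^{\tau'}q$ for $\tau<\tau'$. So $\tilde\mu$ is absolutely continuous, and the right-hand side above bounds $\frac12\int\pi|\tilde\mu'|^2$. By the minimality of $\mu$,
\[
\int\pi\Big(\frac{1-e^{-2\lambda\vep\zeta}}\vep\,k+\frac{E-\tilde E}\vep\Big)\le\int\tilde E\,(\pi\zeta')'.
\]
We let $\vep\to0$, using the identity in \eqref{evi}, the lower semicontinuity of the slope and Fatou's lemma. The result is $(\pi E')'\ge\pi(2\lambda k+|\partial\Phi|^2(\mu))$, which is the second relation.

In particular, $|\partial\Phi|(\mu)\in L^2_{\rm loc}$, and $E$ agrees a.e.\ with a locally Lipschitz function $\bar E$. By lower semicontinuity, $E\le\bar E$ everywhere. By \eqref{slope}, $E(\tau')\le E(\tau)+C|\partial\Phi|(\mu(\tau'))|\tau'-\tau|^{1/2}$ for a.e.\ $\tau'$ near $\tau$. Averaging over $\tau'\in(\tau,\tau+\delta)$ and letting $\delta\to0$ gives $\bar E(\tau)\le E(\tau)$. Thus $E=\bar E$, and the continuity of $k$ follows from the first relation.
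\end{proof}

The scaling
\be\label{scaling}
m(t,x)\mapsto\vep^{d\alpha}m(\vep t,z+\vep^\alpha x)
\ee
multiplies both $|m'|^2$ and $\cU(m)$ by $\vep^{2-2\alpha}$, because $d\alpha\theta=2-2\alpha$. It therefore preserves local minimizers. We now show that all solutions obey the bounds dictated by this scaling.

\begin{prop}\label{prop.est}
Let $m$ be a solution, and set $U(t)=\cU(m(t))$ and $g(t)=|\partial\cU|(m(t))$. Then $U$ is convex on $(0,T)$ and, for some constant $H$,
\be\label{energy}
|m'|^2=2U+2H,\qquad U''\ge g^2.
\ee
With $t_*=\min(t,T-t)$ and $C=C(d,\theta)$, we have
\be\label{apriori}
U(t)\le Ct_*^{2\alpha-2},\qquad |m'|(t)\le C\big(1+T^{-\alpha}\dd(m_0,m_T)\big)t_*^{\alpha-1},
\ee
\be\label{gbound}
\int_{t/2}^tg^2\le Ct^{2\alpha-3}\qquad\text{for }t\le T/2.
\ee
In particular, $m$ is $\alpha$-H\"older continuous from $[0,T]$ to $(\cP_2,\dd)$.
\end{prop}

\begin{proof}
Lemma \ref{lem.var}, with $\Phi=\cU$ and $\kappa=\lambda=0$, gives \eqref{energy}. Taking $\sigma'=m(t)*\varrho_r$ in \eqref{slope}, we get $U\le Cr^{-d\theta}+gr$ for every $r>0$. Hence $U''\ge g^2\ge cU^q$, where $q=2+2/(d\theta)$.

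Let $r=t_*/2$, and let $\zeta$ be a standard cutoff supported in $(t-r,t+r)$ and equal to $1$ on the middle half. We test the last inequality with $\zeta^N$, where $N=2q/(q-1)$, and find $\int U^q\zeta^N\le Cr^{-2}\int U\zeta^{N/q}$. By H\"older's inequality, $\int U^q\zeta^N\le Cr^{1-N}$. Since $U^q$ is convex, $U(t)\le Cr^{-2/(q-1)}=Cr^{2\alpha-2}$. Testing $U''\ge g^2$ with a cutoff then gives \eqref{gbound}.

It follows that $|m'|$ is integrable on $(0,T)$, so the data are attained in $\dd$. It remains to bound $H$ from above. By \eqref{scaling} we may take $T=1$, and we may assume $H>0$. Set $L=\dd(m(1/8),m(7/8))$. Integrating the speed over $(0,1/8)$ and $(7/8,1)$ gives
\[
L\le\dd(m_0,m_T)+\tfrac14\sqrt{2H}+C.
\]
Comparison with the geodesic on $[1/8,7/8]$ gives $\frac34H\le\frac23L^2+C$, so that $\frac34\sqrt{2H}\le L+C$. Thus $\sqrt{2H}\le2\dd(m_0,m_T)+C$.
\end{proof}

\subsection{Stability and existence}

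In the following lemma part of the mass may escape to infinity, as will happen when we blow up a solution at an atom. Vague convergence means convergence against $C_c(\R^d)$.

\begin{lem}\label{lem.stab}
Let $m^n$ be local minimizers of unit mass on intervals exhausting an open interval $J$, with $|(m^n)'|$ and $\cU(m^n)$ locally bounded on $J$, uniformly in $n$. Assume that $m^n(t)\to m(t)$ vaguely for each $t\in J$, where $m(t)$ has finite second moment and constant mass $a>0$. Then $m$ is a local minimizer on $J$.
\end{lem}

\begin{proof}
Fix $[s,t]\subset J$ and let $I=[s-\delta,t+\delta]$. Constants below do not depend on the small number $\delta$. Choose $R_n\to\infty$ so slowly that
\be\label{slow}
\limsup_n\int_{|x|\le R_n}(1+|x|^2)\,m^n(r)\le\intr(1+|x|^2)\,m(r)\qquad\text{for }r\in\partial I.
\ee
Represent $m^n$ on $I$ by a random integral curve of its velocity $v^n$. Write $m^n=\hat m^n+\check m^n$, where $\hat m^n$ is the contribution of the curves that stay in $\{|x|\le R_n\}$. Both parts solve the continuity equation with the field $v^n$.

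The bound on the kinetic energy gives $\check m^n(r)(B_L)\le C(R_n-L)^{-2}$ for $r\in I$ and $L<R_n$. Hence $\hat m^n(r)\to m(r)$ vaguely. By \eqref{slow}, the mass $a_n$ of $\hat m^n$ tends to $a$, and $\hat m^n(r)/a_n\to m(r)/a$ in $\dd$ for $r\in\partial I$. The convergence is then narrow for all $r\in I$. By lower semicontinuity, the speed of $m$ and $\cU(m)$ are bounded by $C$ on $I$. Moreover, $\check m^n$ is bounded in $L^{1+\theta}(I\times\R^d)$ and tends to zero in $L^1_{\rm loc}$, so
\be\label{weakzero}
\check m^n\rightharpoonup0\ \text{ in }L^{1+\theta},\qquad(\check m^n)^\theta\rightharpoonup0\ \text{ in }L^{1+1/\theta}.
\ee

Let $\sigma$ be a competitor for $m$ on $[s,t]$ with finite action. Let $\sigma^n=(a_n/a)\sigma$ on $[s,t]$, and extend it to $I$ by geodesics so that $\sigma^n=\hat m^n$ on $\partial I$. On the two added intervals, the speed of $\sigma^n$ and $\cU(\sigma^n)$ are at most $C$ for large $n$. The curve $\sigma^n+\check m^n$ is a competitor for $m^n$ on $I$. Kinetic energy is subadditive, and
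\[
0\le F(x+y)-F(x)-F(y)\le C(x^\theta y+xy^\theta).
\]
After cancelling the terms that involve only $\check m^n$, the minimality of $m^n$ gives
\[
\int_s^t\!\!\intr\Big(\tfrac12|v^n|^2\hat m^n+F(\hat m^n)\Big)\le\cB(\sigma^n;s,t)+C\delta+C\int_s^t\!\!\intr\big(\sigma^\theta\check m^n+\sigma(\check m^n)^\theta\big).
\]
By \eqref{weakzero} and lower semicontinuity, $\cB(m;s,t)\le\cB(\sigma;s,t)+C\delta$. We let $\delta\to0$.
\end{proof}

\begin{thm}\label{thm.exists}
For all $m_0,m_T\in\cP_2$, problem \eqref{eq.planning} has a solution. If $m_T$ is absolutely continuous, there is a solution such that $m(t)\to m_T$ in $L^1$ as $t\to T$.
\end{thm}

\begin{proof}
The geodesic from $m_0*\varrho_{1/n}$ to $m_T*\varrho_{1/n}$ has finite action, so the direct method gives a minimizer $m^n$ of $\cB(\cdot;0,T)$ with these endpoints. By Proposition \ref{prop.est}, the curves $m^n$ are uniformly H\"older continuous and have bounded second moments. A subsequence converges narrowly at each time to a H\"older curve $m$ joining $m_0$ to $m_T$. By \eqref{apriori}, Lemma \ref{lem.stab} and Proposition \ref{prop.equiv}, $m$ is a solution. We now assume that $m_T\in L^1$, and prove that this solution attains it strongly.

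\emph{Step 1: an entropy adapted to $m_T$.} Let $P(r)=\min(r^{1+\theta},r^{1-1/(2d)})$ and $f_1(r)=r\int_0^rP(s)s^{-2}ds$, so that $rf_1'-f_1=P$. The function $f_1$ is strictly convex and comparable to $\min(r,r^{1+\theta})$. It satisfies McCann's condition because $r^{1/d-1}P(r)$ is nondecreasing. If $N_i\to\infty$ fast enough, then $f(r)=\sum_iN_if_1(r/N_i)$ satisfies $f\le CF$ and $\int f(m_T)<\infty$. It is also strictly convex and superlinear, and it satisfies McCann's condition. Let $\Phi(\sigma)=\int f(\sigma)$, and let $S_h$ be the flow of $\Phi$.

We check, following \cite{MMS}, that $S_h$ does not increase $\cU$. The flow $S^{\cU}_h$ of $\cU$ is the porous medium semigroup, which does not increase $\Phi$, since $f$ is convex \cite{Va}. So if $\bar\sigma$ minimizes $\Phi+\dd^2(\cdot,\sigma)/(2\delta)$, then $\dd(S_h^{\cU}\bar\sigma,\sigma)\ge\dd(\bar\sigma,\sigma)$. By \eqref{evi}, $\cU(S^{\cU}_h\bar\sigma)\le\cU(\sigma)$, and letting $h\to0$ gives $\cU(\bar\sigma)\le\cU(\sigma)$. The claim follows, because $S_h$ is the limit of iterates of the map $\sigma\mapsto\bar\sigma$ as $\delta\to0$ \cite[Thm.~11.2.1]{AGS}.

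\emph{Step 2: convexity up to the final time.} Let $t=(1+\vartheta)T/2$, with $\vartheta\in(0,1)$. Let $\zeta$ vanish at $T/2$ and $T$, with slope $1-\vartheta$ on $(T/2,t)$ and slope $-\vartheta$ on $(t,T)$. Set $\tilde m(r)=S_{\vep\zeta(r)}m^n(r)$. On each interval of a partition of $[T/2,T]$ containing $t$, we divide \eqref{twopoint} by the length of the interval. We then sum, so that the terms in $\Phi$ telescope, and take the supremum over partitions:
\[
\frac12\int_{T/2}^T|\tilde m'|^2\le\frac12\int_{T/2}^T|(m^n)'|^2+\vep\Big((1-\vartheta)\Phi(m^n(T/2))+\vartheta\Phi(m^n(T))-\Phi(\tilde m(t))\Big).
\]
Since $\cU(\tilde m)\le\cU(m^n)$, minimality forces the last bracket to be nonnegative. We have $\Phi(m^n(T/2))\le C$ by \eqref{apriori}, and $\Phi(m^n(T))\le\Phi(m_T)$ by Jensen's inequality. Letting $\vep\to0$ and then $n\to\infty$, we obtain $\Phi(m(t))\le C(1-\vartheta)+\Phi(m_T)$.

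By lower semicontinuity, the integral of the nonnegative function $f(m(t))+f(m_T)-2f(\frac{m(t)+m_T}2)$ therefore tends to zero as $t\to T$. By strict convexity, every sequence $t_n\to T$ has a subsequence along which $m(t_n)\to m_T$ a.e. As the masses are equal, the convergence holds in $L^1$.
\end{proof}

\section{Local behavior near the singularity}\label{sec.local}

\subsection{Sharp convergence to the self-similar profile}

From now on $\lambda=\alpha(1-\alpha)$ and $\kappa=1-2\alpha$. We use the continuous rescaling of \cite{Mu1,CMP2}: to a pair $(m,v)$ solving the continuity equation we associate
\[
t=e^\tau,\qquad\mu(\tau,y)=t^{d\alpha}m(t,t^\alpha y),\qquad\hat v(\tau,y)=t^{1-\alpha}v(t,t^\alpha y)-\alpha y.
\]
Then $\mu_\tau+\dive(\mu\hat v)=0$. We expand $|\hat v+\alpha y|^2$ and integrate the cross term by parts in $\tau$, using $\frac d{d\tau}\int|y|^2\mu=2\int y\cdot\hat v\,\mu$. This gives
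\be\label{rescaled}
\int_{t_0}^{t_1}\!\!\intr\Big(\frac{|v|^2}2m+F(m)\Big)=\int_{\ln t_0}^{\ln t_1}\!e^{-\kappa\tau}\!\intr\Big(\frac{|\hat v|^2}2\mu+F(\mu)+\frac\lambda2|y|^2\mu\Big)+\Big[\frac\alpha{2t}\intr|x|^2m\Big]_{t_0}^{t_1}.
\ee
For $\kappa>0$, the integral on the right is a weighted energy-dissipation functional in the sense of \cite{RSSS}. Define
\be\label{free}
\begin{split}
\cE(\sigma)&=\intr\Big(F(\sigma)-F(\phi)+\frac\lambda2|y|^2(\sigma-\phi)\Big)\\
&=\intr\big(F(\sigma)-F(\phi)-\phi^\theta(\sigma-\phi)\big)+\frac\lambda2\intr(|y|^2-R_\alpha^2)_+\,\sigma\ \ge0.
\end{split}
\ee
This functional has the form \eqref{Phi} and vanishes at $\phi$. It satisfies the classical inequalities
\be\label{func}
2\lambda\,\cE(\sigma)\le|\partial\cE|^2(\sigma),\qquad\dd^2(\sigma,\phi)+\|\sigma-\phi\|_{L^1}^2\le C\cE(\sigma).
\ee
The first one and the bound on $\dd$ follow from \eqref{slope}, applied to $(\sigma,\phi)$ and to $(\phi,\sigma)$. For the $L^1$ bound, note that on $\{\sigma<\phi\}$ the first integrand in the second line of \eqref{free} is at least $c\phi^{\theta-1}(\phi-\sigma)^2$. Since $\|\sigma-\phi\|_{L^1}=2\int(\phi-\sigma)_+$ and $\phi^{1-\theta}$ is integrable on $B_{R_\alpha}$, the Cauchy--Schwarz inequality applies.

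By \eqref{rescaled}, $m$ is a local minimizer exactly when $\mu$ satisfies the assumption of Lemma \ref{lem.var} with $\Phi=\cE$. Likewise, $v$ is the velocity of $m$ exactly when $\hat v$ is the velocity of $\mu$. In particular, $M$ is a solution, because it corresponds to $\mu\equiv\phi$.

\begin{thm}\label{thm.rate}
Let $(u,m)$ be any solution with $m_0=\delta_0$ and $m_T\in\cP_2$. Set $A=1+T^{-2\alpha}\dd^2(m_T,\delta_0)$. There is $C=C(d,\theta)$ such that
\be\label{rate}
\cE(\mu(\ln t))\le CA\Big(\frac tT\Big)^{2-2\alpha},\qquad\intr\Big|Du+\frac{\alpha x}t\Big|^2m(t)\le CA\,T^{2\alpha-2},
\ee
respectively for all and for almost all $t\in(0,T/2]$. In view of \eqref{func}, the estimate of Theorem \ref{thm.main}(ii) follows.
\end{thm}

\begin{proof}
By scaling, we take $T=1$. Let $E=\cE(\mu)$ and
\[
k=\tfrac12|\mu'|^2=\tfrac12t^{2-2\alpha}\intr|Du+\alpha x/t|^2m(t).
\]
For $t\le3/4$, \eqref{apriori} gives $\int|x|^2m(t)\le CAt^{2\alpha}$, and then $k+E\le CA$. By Lemma \ref{lem.var} and \eqref{func},
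\be\label{system}
k'=E'+2\kappa k,\qquad E''\ge\kappa E'+2\lambda(k+E).
\ee
Let $Q=(1-\alpha)k+E'+\alpha E$. Since $1+\kappa=2(1-\alpha)$ and $\kappa+\alpha=1-\alpha$, we obtain, in the sense of distributions,
\[
Q'\ge(1+\kappa)E'+2(1-\alpha)(\kappa+\alpha)k+2\alpha(1-\alpha)E=2(1-\alpha)Q.
\]
Thus $e^{-2(1-\alpha)\tau}Q$ is nondecreasing. The integral of $Q$ over $(\ln\frac12,\ln\frac34)$ is at most $CA$, so
\be\label{Qbound}
(1-\alpha)k+E'+\alpha E\le CAe^{2(1-\alpha)\tau}\qquad\text{for a.e.\ }\tau\le\ln\tfrac12.
\ee
As $k\ge0$, we have $(e^{\alpha\tau}E)'\le CAe^{(2-\alpha)\tau}$. Since $E$ is bounded, we can integrate from $-\infty$ and get $E\le CAe^{2(1-\alpha)\tau}$.

By \eqref{system}, $e^{-\kappa\tau}E'$ is nondecreasing. If it were negative at some point, $E$ would be strictly decreasing to the left of that point. This is impossible, because $E\ge0$ and $E(-\infty)=0$. Hence $E'\ge0$, and \eqref{Qbound} gives the bound on $k$.
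\end{proof}

\begin{rem}[Optimality]\label{rem.sharp}
Translating $m(t)$ by $\vep\zeta(t)$ changes the action by $\vep\int\zeta'\cdot(\int mv)\,dt+O(\vep^2)$. The barycenter of a solution is therefore affine in time. If $m_0=\delta_0$ and $b=T^{-1}\int x\,dm_T$, it follows that
\[
\dd(\mu^t,\phi)\ge|b|\,t^{1-\alpha}.
\]
So the rate in $\dd$ is exact for every target whose barycenter is not the origin.

Moreover, $M(t,x-tb)$ is a solution for any $b\ne0$, since a Galilean boost changes the action only by boundary terms. For this solution, $\mu^t=\phi(\cdot-t^{1-\alpha}b)$ and $|Du+\alpha x/t|=(1-\alpha)|b|$ on $\{m>0\}$. Hence the powers of $t$ in the $L^1$ bound and in \eqref{rate} are optimal too.
\end{rem}

A curve $m$ of mass $a$ is a local minimizer if and only if $a^{-1}m(a^{-\theta/2}t)$ is one. Accordingly, we set $M_a(t)=aM(a^{\theta/2}t)$ and $\phi_a=M_a(1)$. The velocity of $M_a$ is $\alpha x/t$. Its kinetic and potential energies are multiples of $t^{2\alpha-2}$ whose difference is constant, by \eqref{energy}. They must be equal:
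\be\label{equi}
2\,\cU(\phi_a)=\alpha^2\intr|y|^2\phi_a=\alpha^2a^{1+\alpha\theta}\intr|y|^2\phi.
\ee

\begin{cor}\label{cor.liouville}
If $m$ is a local minimizer of mass $a$ on $(0,\infty)$ and $\int|x|^2m(t)\le Ct^{2\alpha}$ for all $t>0$, then $m=M_a$.
\end{cor}

\begin{proof}
Reduce to $a=1$, apply \eqref{rate} on $(0,T)$, and let $T\to\infty$. The quantity $A$ stays bounded.
\end{proof}

\subsection{Atoms of a general initial measure}

For an arbitrary $m_0$, only the atoms produce motion at the scale $t^\alpha$, and each of them expands self-similarly. We will need the following consequence of this fact.

\begin{prop}\label{prop.atoms}
Let $m_1,m_2$ be solutions with the same initial measure $m_0\in\cP_2$. Then $\dd(m_1(t),m_2(t))=o(t^\alpha)$ as $t\to0$. If $m_0$ is purely atomic, then also $\liminf_{t\to0}\|m_1(t)-m_2(t)\|_{L^1}=0$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the set of atoms of $m_0$, and let $a_z=m_0(\{z\})$. Let $m$ be one of the two solutions. By \eqref{apriori}, $|m'|\in L^p(0,T)$ for some $p>1$, so $m$ is represented by a random curve $\gamma$ on $[0,T]$. Set
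\[
X_t=t^{-\alpha}(\gamma(t)-\gamma(0)),\qquad\mu_z^t(y)=t^{d\alpha}m(t,z+t^\alpha y).
\]
By Minkowski's inequality,
\be\label{mink}
(\mathbb E|X_t|^2)^{1/2}\le t^{-\alpha}\int_0^t|m'|\le C.
\ee

\emph{Step 1: blow-up at $z\in\mathcal A$.} Consider the curves \eqref{scaling} as $\vep\to0$. By \eqref{apriori}, their speeds and energies are locally bounded on $(0,\infty)$, so along subsequences they converge vaguely at every time. At time $r$, the paths with $\gamma(0)\ne z$ give to a ball $B_L$ a mass at most
\[
m_0\big(B_{R\vep^\alpha}(z)\setminus\{z\}\big)+Cr^{2\alpha}(R-L)^{-2}\qquad\text{for every }R>L.
\]
Their contribution thus tends vaguely to zero. The paths with $\gamma(0)=z$ contribute a measure of mass $a_z$ and second moment at most $Cr^{2\alpha}$. By Lemma \ref{lem.stab} and Corollary \ref{cor.liouville}, the limit is $M_{a_z}$. Consequently, as $t\to0$, $\mu_z^t\to\phi_{a_z}$ vaguely, and the law of $X_t$ restricted to the event $\{\gamma(0)=z\}$ tends narrowly to $\phi_{a_z}$.

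\emph{Step 2: the atoms carry the energy.} Fix $L>0$, and call a time $t$ \emph{regular} if $g(t)\le Lt^{\alpha-2}$. By \eqref{gbound}, the other times form a subset of $(t/2,t)$ of measure at most $Ct/L^2$. We claim that, as $t\to0$ through regular times,
\be\label{noloss}
\limsup t^{2-2\alpha}U(t)\le U_*:=\sum_{z\in\mathcal A}\cU(\phi_{a_z}).
\ee
The sum is finite by \eqref{equi}. For any $r>0$, \eqref{slope} gives
\be\label{moll}
t^{2-2\alpha}U(t)\le t^{2-2\alpha}\intr F\big(m(t)*\varrho_{rt^\alpha}\big)+Lr.
\ee
Fix $\delta>0$ and $R>2r$, and let $\mathcal A_\delta$ be the finite set of atoms with $a_z\ge\delta$. For $z\in\mathcal A_\delta$, the ball $B_{Rt^\alpha}(z)$ contributes $\int_{B_R}F(\mu_z^t*\varrho_r)$ to the right-hand side of \eqref{moll}. By Step 1 and Jensen's inequality, the limit of this quantity is at most $\cU(\phi_{a_z})$.

Let $x$ lie outside these balls. If $\gamma(t)\in B_{rt^\alpha}(x)$, then either $|X_t|\ge R/2$ or $\gamma(0)\in B_{Rt^\alpha}(x)\setminus\mathcal A_\delta$. For small $t$, the second event has probability at most $2\delta$, uniformly in $x$, because all remaining atoms are lighter than $\delta$. Hence
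\[
m(t)*\varrho_{rt^\alpha}(x)\le C(rt^\alpha)^{-d}(R^{-2}+\delta).
\]
Such points contribute at most $Cr^{-d\theta}(R^{-2}+\delta)^\theta$ to \eqref{moll}. We obtain \eqref{noloss} by letting $R\to\infty$ and $\delta\to0$, and then $r\to0$.

\emph{Step 3: the $L^1$ statement.} Let $K=B_{R_\alpha}$, outside of which all the $\phi_{a_z}$ vanish. For each atom, $\liminf\int_KF(\mu_z^t)\ge\cU(\phi_{a_z})$. For small $t$, the sum of these integrals over a fixed finite set of atoms is at most $t^{2-2\alpha}U(t)$. So \eqref{noloss} forces $\int_KF(\mu_z^t)\to\cU(\phi_{a_z})$ along regular times. Together with weak convergence, this gives $\mu_z^t\to\phi_{a_z}$ in $L^{1+\theta}(K)$.

If $L$ is large, some sequence $t_n\to0$ is regular for both solutions. Then
\[
\limsup_n\|m_1(t_n)-m_2(t_n)\|_{L^1}\le2\Big(1-\sum_{z\in\mathcal A_\delta}a_z\Big).
\]
When $m_0$ is purely atomic, the right-hand side tends to zero with $\delta$.

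\emph{Step 4: the $\dd$ statement.} We use \eqref{energy} and \eqref{noloss} at regular times, and \eqref{apriori} at the others, to get
\[
\limsup_{t\to0}t^{-\alpha}\int_0^t|m'|\le\alpha^{-1}\sqrt{2U_*}+CL^{-2}.
\]
Let $L\to\infty$, and put $I_z=\int|y|^2\phi_{a_z}$. By \eqref{equi} and \eqref{mink}, $\limsup\mathbb E|X_t|^2\le\sum_zI_z$. By Step 1, $\liminf\mathbb E[|X_t|^2;\gamma(0)=z]\ge I_z$ for each atom. Therefore
\[
\mathbb E[|X_t|^2;\gamma(0)=z]\to I_z,\qquad\limsup_{t\to0}\mathbb E[|X_t|^2;\gamma(0)\notin\mathcal A_\delta]\le\sum_{z\in\mathcal A\setminus\mathcal A_\delta}I_z.
\]
In particular, the conditional law of $X_t$ given $\gamma(0)=z$ converges in $\dd$, and the limit is the same for both solutions. We couple these laws optimally for $z\in\mathcal A_\delta$, and we couple the remaining paths of the two solutions so that they start at the same point. This gives $\limsup t^{-2\alpha}\dd^2(m_1(t),m_2(t))\le4\sum_{z\in\mathcal A\setminus\mathcal A_\delta}I_z$, and we let $\delta\to0$.
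\end{proof}

\section{Uniqueness}\label{sec.unique}

\subsection{A truncated Lasry--Lions argument}

Let $m_1,m_2$ be solutions, and write $U_i=\cU(m_i)$. We say that they \emph{merge at time $0$} if there is a sequence $t_n\to0$ such that either
\be\label{mergeA}
\|m_1(t_n)-m_2(t_n)\|_{L^1}\to0,
\ee
or
\be\label{mergeB}
\dd^2(m_1(t_n),m_2(t_n))=o(t_n)\qquad\text{and}\qquad\sup_{[t_n/2,t_n]}(U_1+U_2)=O(1/t_n).
\ee
They \emph{merge at time $T$} if the solutions $m_i(T-\cdot)$ merge at time $0$.

\begin{prop}\label{prop.merge}
Two solutions which merge at time $0$ and at time $T$ coincide.
\end{prop}

\begin{proof}
Let $u_i$ and $w_i^j$ be associated with $m_i$ as in \eqref{approx}. We omit the index $j$ when possible. Let $\chi=\frac12\arctan$, and define
\[
h=w_1-w_2,\qquad\xi=\chi'(h)\in(0,\tfrac12],\qquad z_1=w_1-\chi(h),\qquad z_2=w_2+\chi(h).
\]
Then $z_1,z_2$ are test potentials, and their space-time gradients are convex combinations of those of $w_1,w_2$. With $p_i=\ell[w_i]_+$, we get
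\be\label{combi}
\ell[z_1]\le(1-\xi)p_1+\xi p_2,\qquad\ell[z_2]\le\xi p_1+(1-\xi)p_2.
\ee
Set $G_j(t)=\langle\chi(h),m_1-m_2\rangle_t$ and
\[
\Gamma(\xi,p,q)=F^*(p)+F^*(q)-F^*((1-\xi)p+\xi q)-F^*(\xi p+(1-\xi)q).
\]
For $\xi\in(0,1)$ and $p,q\ge0$, strict convexity gives $\Gamma\ge0$, with equality only if $p=q$. By \eqref{gap} and \eqref{combi}, for $0<s<t<T$,
\[
0\le\sum_i\cG(z_i,m_i;s,t)\le\sum_i\cG(w_i,m_i;s,t)+G_j(s)-G_j(t)-\int_s^t\!\!\intr\Gamma(\xi,p_1,p_2).
\]
By \eqref{approx} and Fatou's lemma,
\be\label{LL}
\int_s^t\!\!\intr\Gamma\big(\chi'(u_1-u_2),m_1^\theta,m_2^\theta\big)\le\limsup_jG_j(s)+\limsup_j(-G_j(t)).
\ee
We claim that
\be\label{claim}
\limsup_n\limsup_jG_j(t_n)\le0.
\ee
Since $\chi$ is odd, the reversal $(w_i,m_i)\mapsto(-w_i(T-\cdot),m_i(T-\cdot))$ then gives the same statement for $-G_j$ near $T$. The integrand in \eqref{LL} must therefore vanish a.e.\ in $(0,T)\times\R^d$, which means that $m_1=m_2$.

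Under \eqref{mergeA}, the claim holds because $\chi$ is bounded. Assume \eqref{mergeB}. Fix $\vep\in(0,1/4)$, and let
\[
s=t_n,\qquad s'=(1-\vep)s,\qquad s''=(1-2\vep)s,\qquad\omega=\vep+\frac{\dd^2(m_1(s),m_2(s))}{\vep s}.
\]
On $[s'',s]$ we have $U_i+|m_i'|^2\le C/s$, by \eqref{energy}. Since $F^*(m^\theta)=\theta F(m)$, \eqref{approx} and \eqref{combi} give $\int_{s''}^s\int F^*(\ell[w])\le C\vep$ for large $j$ and each $w\in\{w_1,w_2,z_1,z_2\}$. Hence \eqref{geod} yields, for these $w$ and for $i,i'\in\{1,2\}$,
\[
\langle w,m_i\rangle_{s''}\le\langle w,m_{i'}\rangle_{s'}+C\omega,\qquad\langle w,m_i\rangle_{s'}\le\langle w,m_{i'}\rangle_s+C\omega.
\]
In the other direction, the definition of $\cG$ gives $\langle w_i,m_i\rangle_r\ge\langle w_i,m_i\rangle_s-\cG(w_i,m_i;r,s)$ for $r<s$, and the last term tends to zero as $j\to\infty$. Since $z_1+z_2=w_1+w_2$, we find, for large $j$,
\begin{align*}
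\langle z_1,m_1\rangle_s+\langle z_2,m_2\rangle_s&\ge\langle w_1,m_2\rangle_{s'}+\langle w_2,m_2\rangle_{s'}-C\omega\\
&\ge\langle w_1,m_1\rangle_{s''}+\langle w_2,m_2\rangle_{s'}-C\omega\\
&\ge\langle w_1,m_1\rangle_s+\langle w_2,m_2\rangle_s-C\omega.
\end{align*}
This says that $G_j(t_n)\le C\omega$. We get \eqref{claim} by letting $j\to\infty$, $n\to\infty$ and $\vep\to0$, in this order.
\end{proof}

\subsection{Uniqueness for admissible data}

\begin{lem}\label{lem.diffuse}
If $m_0$ satisfies condition (c), any two solutions starting from $m_0$ satisfy \eqref{mergeB} along some sequence $t_n\to0$.
\end{lem}

\begin{proof}
Let $V=1+U_1+U_2$ and $g_i=|\partial\cU|(m_i)$. By \eqref{energy}, $|m_i'|^2\le CV$ and $g_1^2+g_2^2\le V''$. If $V$ is bounded near $0$, then $\dd(m_1(t),m_2(t))=O(t)$ and we are done. Otherwise $V$, being convex, is nonincreasing near $0$.

By \eqref{apriori}, the positive continuous function $t^{2-\alpha}V(t)$ tends to $0$ as $t\to0$. Let $t_n$ be a maximum point of it on $(0,1/n]$, and let $r_n=t_nV(t_n)^{1/2}$, so that $r_n\to0$. For $s\le t_n$ we have
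\be\label{record}
V(s)\le(t_n/s)^{2-\alpha}V(t_n),\qquad\text{and hence}\qquad\dd(m_i(s),m_0)\le Cr_n.
\ee
Testing $g_1^2+g_2^2\le V''$ with a cutoff supported in $(t_n/2,t_n)$, we find $s_n$ in this interval with $g_1(s_n)+g_2(s_n)\le CV(t_n)^{1/2}/t_n$. If $\nu_n=m_0*\varrho_{r_n}$, then, for some $C_1\ge1$,
\[
g_i(s_n)\,\dd(m_i(s_n),\nu_n)\le C_1V(t_n).
\]
Let $D\psi$ be the Brenier map from $\nu_n$ to $m_i(s_n)$, and let $\sigma$ be the image of $\nu_n$ under $\vartheta\,{\rm id}+(1-\vartheta)D\psi$, where $\vartheta=1/(4C_1)$. Then $\dd(m_i(s_n),\sigma)=\vartheta\,\dd(m_i(s_n),\nu_n)$. The Jacobian of this map is at least $\vartheta^d$, so $\cU(\sigma)\le\vartheta^{-d\theta}\cU(\nu_n)$. By \eqref{slope},
\[
U_i(s_n)\le C\cU(\nu_n)+\tfrac14V(t_n).
\]
We add these two inequalities and use $V(t_n)\le V(s_n)$ to get $V(t_n)\le C(1+\cU(\nu_n))$. By (c),
\[
(t_nV(t_n))^2=r_n^2V(t_n)\le Cr_n^2\big(1+\cU(m_0*\varrho_{r_n})\big)\to0.
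\]
Thus $V(t_n)=o(1/t_n)$ and $r_n^2=o(t_n)$, and \eqref{mergeB} follows from \eqref{record}.
\end{proof}

\begin{thm}\label{thm.unique}
Let $m_0$ be admissible. If $m_T$ is admissible, \eqref{eq.planning} has a unique solution. If $m_T\in\cP_2$ is absolutely continuous, there is a unique solution such that $m(t)\to m_T$ in $L^1$ as $t\to T$.
\end{thm}

\begin{proof}
Existence is given by Theorem \ref{thm.exists}. Since $-Du$ is the velocity of $m$, we only have to show that two solutions $m_1,m_2$ are equal.

Let $d\ge2$, and consider time $0$. In case (a) we have $2\alpha\ge1$, so \eqref{mergeB} follows from \eqref{apriori} and Proposition \ref{prop.atoms}. In case (b), that proposition gives \eqref{mergeA}; for $m_0=\delta_0$, Theorem \ref{thm.rate} already does. In case (c) we use Lemma \ref{lem.diffuse}. The solutions thus merge at time $0$. For the same reasons they merge at time $T$ if $m_T$ is admissible. They also do so if both converge to $m_T$ in $L^1$. Proposition \ref{prop.merge} now gives $m_1=m_2$.

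For $d=1$ we use the classical convexity argument for second-order equations governed by a monotone operator \cite{Br}. Quantile functions identify $\cP_2$ isometrically with a convex subset of $L^2(0,1)$, on which $\cU$ is convex. Let $Y_i(t)$ be the quantile function of $m_i(t)$, and let $W=Y_1-Y_2$. Take $0\le\zeta\in C_c^\infty(0,T)$ and a small $\vep>0$. Replacing $(Y_1,Y_2)$ by $(Y_1-\vep\zeta W,Y_2+\vep\zeta W)$ does not increase the sum of the potential energies. By minimality, the first variation of the sum of the kinetic energies is nonnegative, that is,
\[
\int_0^T\big(W',(\zeta W)'\big)_{L^2}\,dt\le0.
\]
Hence $(\|W\|_{L^2}^2)''\ge2\|W'\|_{L^2}^2$. The function $\dd^2(m_1,m_2)$ is therefore convex. It is continuous on $[0,T]$ and vanishes at both ends, so it is zero.
\end{proof}

\begin{rem}\label{rem.open}
Let $d\ge2$, $d\theta>2$ and $m_0=\delta_0$, and suppose that $m_T$ is not admissible. By Theorem \ref{thm.rate}, any two solutions still merge at time $0$. We do not know whether they must merge at time $T$. Formally, $u$ solves a degenerate elliptic equation in space-time, with $m_T$ as conormal datum. The question is thus akin to uniqueness for the $p$-Laplace equation with general measure data, a proof of which was recently announced in \cite{Hara}. An additional obstacle here is the loss of ellipticity in the region $\{m=0\}$.
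\end{rem}

\end{document}
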